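# The Optimal Number of Prophecies for Hyperproperty Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A HyperLTL formula with quantifier alternation can be verified by a game in which the witness traces are built step by step. Beutner and Finkbeiner proved that finitely many $\omega$-regular prophecies make this game complete for $\forall^*\exists^*$ formulas. For a fixed $\forall\exists$ formula and a system with $n$ states, they bounded the number of prophecies between $\Omega(\log n)$ and $O(n\log n)$. Their upper bound is doubly exponential in the size $s$ of the formula. We show that the optimal number is $\Theta(s^2\log^2 n/\log\log n)$, uniformly in both parameters. The construction is effective, and the lower bound already holds for safety matrices. For prefixes with $d\ge3$ quantifier blocks, the first being universal, the optimal number is a tower of $d-2$ exponentials in $\Theta(s\log n)$.

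**Index Terms.** Hyperproperties, HyperLTL, Prophecy Variables, Completeness, Lower Bounds

## I. Introduction

Many security requirements compare several executions of a system and are therefore hyperproperties [1]. The logic HyperLTL [2] expresses them by quantifying over traces. For instance,
$$\forall\pi.\exists\pi'.\ \mathsf G\big(\neg \mathit{secret}_{\pi'}\wedge(\mathit{out}_\pi\leftrightarrow \mathit{out}_{\pi'})\big)$$
says that each output sequence can also be produced without secret input. Verifying such a formula requires a witness $\pi'$ for every $\pi$.

### A. Games and Prophecies

In strategy-based verification [3], an $\exists$-player builds the witness while a $\forall$-player reveals $\pi$. The $\exists$-player may lose although the formula holds, because the right move can depend on the future of $\pi$. A *prophecy* is a yes-or-no question about that future which the $\forall$-player must answer in every step. The main theorem of Beutner and Finkbeiner [4, Thm. 4] states that finitely many $\omega$-regular prophecies always suffice for $\forall^*\exists^*$ formulas.

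### B. How Many Prophecies?

Each prophecy doubles the state space in which the $\forall$-player moves, so their number matters. The construction in [4] introduces prophecies for every system state and every state of a deterministic automaton for the matrix. It leaves an exponential gap to the lower bound in the same paper. We close this gap. Informally:

> *For systems with $n$ states and $\forall^*\exists^*$ formulas of size $s$, a complete set of $O(s^2\log^2 n/\log\log n)$ prophecies can be computed, and this bound is optimal up to a constant factor.*

| | Previous bound [4] | This paper |
|---|---|---|
| Upper bound, fixed $\forall\exists$ formula | $O(n\log n)$, and $O(n)$ for safety | $O(\log^2 n/\log\log n)$ |
| Lower bound, fixed $\forall\exists$ formula | $\Omega(\log n)$ | $\Omega(\log^2 n/\log\log n)$ |
| Dependence on $s$ | at most doubly exponential | $\Theta(s^2)$ |

We also determine the growth of the optimal number for every larger number of quantifier alternations.

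### C. Structure

Section II explains the bound informally, and Section III reviews related work. Sections IV and V fix notation and define the game. Section VI states the results. The upper and lower bounds are proved in Sections VII and VIII, and Section IX discusses their scope. The appendices treat longer prefixes.

## II. Overview

The $\exists$-player must construct an accepting run of a Büchi automaton with $2^\lambda$ states, where $\lambda=O(s\log n)$. The input letters have $b\le s$ bits. A prophecy sees the current suffix of the input, but neither the current time nor the state of the player.

### A. Late Steps Are Cheap

A ranking of the automaton states tells the player how to move from every state. It takes about $\lambda2^\lambda$ bits to write down. However, the current ranking is determined by the current letter and the *next* ranking. A long sequence of rankings thus carries only about $b$ bits per step. We transmit it ahead of time with $O(\lambda)$ prophecies, and the player can decode it from some step $L=2^{O(\lambda)}$ on.

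### B. Early Steps Are Expensive

For the first $L$ steps, we reveal the states of one accepting run at times $1,r,r^2,\dots,L$, where $r\approx2\lambda/b$. We also reveal enough letters to connect these waypoints. There are $O(\lambda/\log r)$ time scales, and each costs $O(\lambda)$ prophecies.

This cost is unavoidable. In our lower bound, the input begins with a pointer. At each time scale, the player must announce the $\lambda$-bit entry that the pointer selects from a table lying in the future. Later prophecies cannot see the pointer, and they lack the capacity to reveal all the tables. So the first few steps must carry the entries of a constant fraction of all scales.

## III. Related Work

*1) Prophecies for hyperproperties.* Prophecy variables go back to Abadi and Lamport [5] and were applied to HyperLTL by Coenen et al. [3]. The closest work is [4], whose setting we adopt. Winter and Zimmermann [6] extend completeness to arbitrary prefixes, using games of hierarchical information. Beutner and Finkbeiner [7] study such games as well. Kuske, Winter, and Zimmermann [8] extend prophecies to visibly pushdown specifications. We know of no earlier improvement of the bounds in [4].

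*2) Techniques.* Choosing a successor that reaches an accepting state fastest is the central idea of [4]. We apply it to nondeterministic automata. Backward determinism on infinite words is studied by Carton and Michel [9]. Coding at the entropy rate, with periodic words as an exception, is inspired by Krieger's embedding theorem [10]. Breaking symmetry at a first difference is an idea of Cole and Vishkin [11]. Our lower bound combines, over many time scales, instances of the index problem from one-way communication [12]. Appendix B uses the nested counters of Meyer and Stockmeyer, as in [13].

## IV. Preliminaries

Logarithms are binary. We set $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. For a word $t$, we write $t[i,j)$ for $t(i)\cdots t(j-1)$ and $t[i,\infty]$ for the suffix at $i$.

*1) Transition systems and HyperLTL.* A transition system $\mathcal T$ is a finite directed graph without dead ends, with a nonempty set of initial states and with states labeled by sets of propositions. Its traces are the label sequences of its infinite initial paths. A HyperLTL formula $\varphi$ consists of quantifiers over these traces, followed by an LTL *matrix* over atoms $a_\pi$. We write $\mathsf X,\mathsf G,\mathsf W$ for next, globally, and weak until. The size of $\varphi$ is the number of nodes in its syntax tree, including quantifiers.

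*2) Automata.* A nondeterministic Büchi automaton (NBA) over $\Gamma$ is a tuple $\mathcal N=(Q,q_0,\delta,F)$. We assume that $Q$ is ordered and, by adding a rejecting sink, that every $\delta(q,\sigma)$ is nonempty. We use four standard facts.

- An LTL formula of size $s$ has an NBA with $2^{O(s)}$ states [14].
- An NBA with $N$ states has a complement NBA with $2^{O(N\log N)}$ states [15].
- The languages definable in monadic second-order logic (MSO) are, effectively, the $\omega$-regular ones [16].
- Every first-order property of $\omega$-words is LTL-definable [17].

*3) Regular maps.* A map $g$ from $\Gamma^\omega$ to a finite set is *regular* if all its fibers are $\omega$-regular. It is *backward deterministic* if $g(\sigma t)$ is determined by the letter $\sigma$ and the value $g(t)$.

## V. Strategy-based Verification

### A. The Game

Let $\varphi=\forall U_1\exists E_1\forall U_2\exists E_2\cdots\psi$, where the $U_j,E_j$ are possibly empty blocks of trace variables. A *prophecy of level $j$* is an $\omega$-regular set of tuples of traces for $U_1,\dots,U_j$.

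Fix a finite set $\Xi$ of prophecies. The players construct one path of $\mathcal T$ per variable. In step $i=0,1,\dots$, the $\forall$-player chooses the $i$th states for all universal variables and a truth value for every prophecy. Then, for each $j$, the $j$th $\exists$-player chooses the $i$th states for $E_j$. This choice may depend only on the states chosen so far for $U_1,\dots,U_j$ and on the values announced so far for prophecies of level at most $j$.

A play is *truthful* if, for every $i$, the values announced in step $i$ say correctly which prophecies contain the suffixes starting at $i$. The set $\Xi$ is *complete* for $\mathcal T,\varphi$ if the $\exists$-players have strategies under which every truthful play satisfies $\psi$.

For $\forall^*\exists^*$ formulas, this is precisely the condition $\mathfrak V\vdash\mathcal G_{\mathcal T^P,\varphi^{P,\Xi}}$ of [4]. For longer prefixes, the information structure is that of [6], [7].

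The game is sound. Fix a generating path for every trace. The truthful values of level at most $j$ depend only on the traces for $U_1,\dots,U_j$, so winning strategies yield Skolem functions for $\varphi$.

### B. Oracles

We bundle $k$ prophecies into an *oracle* $h:\Gamma^\omega\to\{0,1\}^k$. The *view* of $t$ at step $i$ consists of
$$t(0),\dots,t(i)\quad\text{and}\quad h(t[0,\infty]),\dots,h(t[i,\infty]).$$
The view *determines* a quantity if that quantity is the same for all words with this view.

## VI. Optimal Completeness

Consider systems with at most $n$ states, and formulas of size at most $s$ whose prefix $\forall^*\exists^*\forall^*\cdots$ has $d$ blocks. Let $K_d(n,s)$ be the least $k$ such that every such pair with $\mathcal T\models\varphi$ has a complete set of at most $k$ prophecies.

**Theorem 1.** *There is a constant $s_0$ such that, uniformly for $n\ge4$ and $s\ge s_0$,*
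$$K_2(n,s)=\Theta\!\left(\frac{s^2\log^2 n}{\log\log n}\right).$$
*From $\mathcal T$ and $\varphi$ one can compute a set of this size that is complete if and only if $\mathcal T\models\varphi$. The lower bound holds for safety matrices, even if prophecies may be arbitrary Borel sets.*

In the setting of the lower bound in [4], we obtain the following.

**Corollary 1.** *There is a fixed $\forall\exists$ formula with safety matrix for which the worst-case number of prophecies on systems with at most $n$ states is $\Theta(\log^2 n/\log\log n)$.*

Each further quantifier block costs one exponential.

**Theorem 2.** *For every $d\ge3$ there is an $s_0$ such that, for $n\ge4$ and $s\ge s_0$,*
$$K_d(n,s)=\exp_{d-2}\big(\Theta(s\log n)\big).$$
*The constants depend only on $d$, and the upper bound is effective.*

## VII. Completeness with Few Prophecies

### A. Canonical Runs

Fix an NBA $\mathcal N=(Q,q_0,\delta,F)$. Let $\mathit{dist}(q,t)$ be the least $i$ such that some accepting run from $q$ on $t$ is in $F$ at position $i$. It is $\infty$ if there is no accepting run. Writing $e=\min_{q'\in\delta(q,\sigma)}\mathit{dist}(q',t)$, we have
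$$\mathit{dist}(q,\sigma t)=\begin{cases}\infty&\text{if }e=\infty,\\0&\text{if }e<\infty\text{ and }q\in F,\\e+1&\text{otherwise.}\end{cases}\tag{1}$$

The *ranking* $\mathit{rank}(t)$ maps $q$ to $\infty$ if $\mathit{dist}(q,t)=\infty$. Otherwise it maps $q$ to the number of states of strictly smaller distance. The *canonical run* $\rho$ on $t$ starts in $q_0$ and follows the *greedy rule*: $\rho(i+1)$ is the least state in $\delta(\rho(i),t(i))$ that minimizes $\mathit{rank}(t[i+1,\infty])$.

**Lemma 1.** *The map $\mathit{rank}$ is regular and backward deterministic, and it takes at most $(|Q|+1)^{|Q|}$ values. If $\mathcal N$ accepts $t$, then the canonical run on $t$ is accepting.*

*Proof.* Finiteness and comparison of distances are MSO-definable by quantifying over runs, which gives regularity. The ranking records exactly which distances are finite and how they compare. By (1), this information for $\sigma t$ follows from $\sigma$ and the same information for $t$. Each state has one of $|Q|+1$ possible ranks.

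If $t$ is accepted, then (1) shows that the distance stays finite along the canonical run. It decreases in each step that starts outside $F$, so $F$ is visited infinitely often. ∎

### B. Transmitting a Backward Deterministic Map

**Lemma 2.** *Let $|\Gamma|\le2^b$ and $L\ge2$, and let $g:\Gamma^\omega\to G$ be regular and backward deterministic. One can construct a regular oracle with*
$$O\big(b+\log L+(\log|G|)/L\big)$$
*bits such that the view at every step $i\ge L$ determines $g(t[i+1,\infty])$.*

*Proof.* We refine $g$ so that it separates nearby suffixes, and then hash the refinement.

**Refinement.** For $1\le p<L$, let $\Delta_p(t)$ be the least $i$ with $t(i)\ne t(i+p)$, or $\infty$ if there is none. With the convention $\infty\bmod L=\infty$, put
$$W(t)=\big(g(t),\ t[0,L),\ (\Delta_p(t)\bmod L)_{1\le p<L}\big).$$
This map is regular, and its range $\mathcal W$ satisfies
$$\log|\mathcal W|\le\log|G|+bL+L\log(L+1).$$
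The value $\Delta_p(\sigma t)$ is $0$ if $\sigma\ne t(p-1)$, and $\Delta_p(t)+1$ otherwise. Hence $W(\sigma t)=\beta(\sigma,W(t))$ for some function $\beta$.

For $1\le p<L$, we claim that
$$W(t)=W(t[p,\infty])\ \Longrightarrow\ t=t[p,\infty].\tag{2}$$
Equality of the second components gives $\Delta_p(t)\ge L$. If $\Delta_p(t)$ were finite, then $\Delta_p(t[p,\infty])=\Delta_p(t)-p$ would have a different residue modulo $L$. So $\Delta_p(t)=\infty$, which proves (2).

**Hashing.** For $u=u_1\cdots u_{L-1}\in\Gamma^{L-1}$, a *$u$-chain* is a sequence $\alpha_1,\dots,\alpha_L\in\mathcal W$ with $\alpha_x=\beta(u_x,\alpha_{x+1})$ for $x<L$. Call $(u,\alpha,\alpha')$ *critical* if $\alpha,\alpha'$ are $u$-chains, $\alpha$ has no repetitions, and $\alpha_1\ne\alpha'_1$. A $u$-chain is determined by its last element, so there are at most $2^{bL}|\mathcal W|^2$ critical triples.

In a critical triple, $\alpha_x\ne\alpha'_x$ for all $x$, since equality propagates backward. The graph with edges $\{\alpha_x,\alpha'_x\}$ thus has at least $L$ non-isolated vertices. It therefore contains a forest with at least $L/2$ edges. A uniformly random $\eta:\mathcal W\to\{0,1\}^c$ satisfies $\eta(\alpha_x)=\eta(\alpha'_x)$ for all $x$ with probability at most $2^{-cL/2}$. Choose
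$$c=\big\lfloor2b+4(\log|\mathcal W|)/L\big\rfloor+1.$$
By the union bound, some $\eta$ gives different hash sequences to the two chains of every critical triple. We can compute $\mathcal W$ and $\beta$ by emptiness tests and find $\eta$ by exhaustive search.

**The oracle.** On $t$, the oracle returns

1. the letter $t(L)$,
2. the hash $\eta(W(t[L,\infty]))$, and
3. the least pair $1\le x<y\le L$ with $t[x,\infty]=t[y,\infty]$, or $\bot$ if there is none.

It is regular and has the required number of bits.

Let $i\ge L$. By the first component, the view at step $i$ determines $t(0),\dots,t(i+L)$. If the third component at step $i$ is a pair $(x,y)$, then
$$t=t[0,i+x)\,\big(t[i+x,i+y)\big)^\omega,$$
so the view determines all of $t$.

Otherwise, put $\alpha_x=W(t[i+x,\infty])$ for $1\le x\le L$. This is a $u$-chain for the known word $u=t[i+1,i+L)$, and it has no repetitions by (2). Its hashes were announced in steps $i+1-L,\dots,i$. By the choice of $\eta$, every $u$-chain with these hashes starts with $\alpha_1$. The view thus determines $\alpha_1$, which contains $g(t[i+1,\infty])$. ∎

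### C. Waypoints and Prophecy Construction

**Proposition 1.** *Let $1\le b\le\lambda$ be integers, and let $\mathcal N$ have at most $2^\lambda$ states and $2^b$ letters. One can construct a regular oracle with $O(\lambda^2/\log(2\lambda/b))$ bits, and assign a run $\hat\rho$ to every word $t$, such that*

1. *the view at step $i$ determines $\hat\rho(i+1)$, and*
2. *$\hat\rho$ is accepting whenever $\mathcal N$ accepts $t$.*

*Proof.* Put $r=\lceil2\lambda/b\rceil$, $J=\lceil\lambda/\log r\rceil$, and $L=r^J$. Since $2\le r\le2^\lambda$, we have $J\le2\lambda/\log r$ and $2^\lambda\le L\le2^{2\lambda}$.

Let $\rho$ be the canonical run on $t$. The *guided run* $\hat\rho$ agrees with $\rho$ at positions $0,1,r,\dots,r^J$ and at all positions after $L$. Between positions $r^j$ and $r^{j+1}$, for $j<J$, it takes the lexicographically least path from $\rho(r^j)$ to $\rho(r^{j+1})$ labeled $t[r^j,r^{j+1})$. Such a path exists because $\rho$ provides one. Claim 2 follows from Lemma 1.

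The oracle has three regular components:

- the *waypoints* $\rho(r^j)$ for $0\le j\le J$, which take $(J+1)\lambda$ bits;
- the *letters* $t(cr^j)$ for $0\le j<J$ and $1\le c<r$, which take $J(r-1)b\le2J\lambda$ bits;
- the oracle of Lemma 2 for $g=\mathit{rank}$, which takes $O(\lambda)$ bits because $\log|G|\le2^\lambda(\lambda+1)$.

The total is $O(J\lambda)$, as required.

The view at step $0$ contains all waypoints, including $\hat\rho(1)$. For $j<J$, the letters announced in steps $0,\dots,r^j-1$ include $t(cr^j+x)$ for all $1\le c<r$ and $0\le x<r^j$. They cover $t[r^j,r^{j+1})$. So the segment of $\hat\rho$ from $r^j$ to $r^{j+1}$ is determined before step $r^j$. This proves Claim 1 for $i<L$. For $i\ge L$, it follows by induction from Lemma 2 and the greedy rule. ∎

### D. Correctness Proof

*Proof of the upper bound in Theorem 1.* Let $\varphi$ have $l\le s$ existential variables and matrix $\psi$. Let $\Gamma$ be the set of valuations of those atoms of $\psi$ that refer to universal variables, so $|\Gamma|\le2^s$.

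Let $\mathcal N$ be the product of an NBA for $\psi$ with $l$ copies of $\mathcal T$, with a fresh initial state. On its $i$th letter, $\mathcal N$ chooses and records the $i$th states of the copies. It then advances the NBA on that letter together with their labels. It has at most $1+n^l2^{O(s)}$ states, and its accepting runs describe witness traces.

Apply Proposition 1 with $b=s$ and $\lambda=Cs\lceil\log n\rceil$ for a sufficiently large integer constant $C$. Take one prophecy per oracle bit. This gives $O(s^2\log^2 n/\log\log n)$ prophecies.

In step $i$, the $\exists$-player moves to the states recorded in $\hat\rho(i+1)$. If the observations so far are not the view of any word, the player makes an arbitrary legal move. If $\mathcal T\models\varphi$, then $\mathcal N$ accepts the word produced in any truthful play. So $\hat\rho$ is accepting and $\psi$ holds. The converse is soundness. ∎

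## VIII. Lower Bound on the Number of Prophecies

### A. A Prediction Problem

Call $(m,w)$ *admissible* if both numbers are powers of two and $2\le w\le m\le2^{w-1}$. Fix such a pair and $b\ge1$. Put $\Gamma=\{0,1\}^b$, $\lambda=bm$, and $J=\lambda/w$.

*Frame* $f\ge1$ consists of steps $(f-1)m,\dots,fm-1$. A word $t\in\Gamma^\omega$ carries a $\lambda$-bit number $x_f$ in frame $f$. For $0\le\tau<b$ and $0\le v<m$, bit $\tau m+v$ of $x_f$ is component $\tau$ of $t((f-1)m+v)$. Bit $0$ is the least significant. Define
$$T_j=m2^{jw},\qquad D_j=2^{(j+1)w-1},\qquad y_j=x_{D_j+(x_1\bmod D_j)}.$$
Thus $x_1$ is a pointer, frames $D_j,\dots,2D_j-1$ form the $j$th *table*, and $y_j$ is the selected entry.

**Proposition 2.** *Let $h$ be a Borel oracle with $k$ bits. Suppose that the view at step $T_j-1$ determines $y_j$ for all $0\le j<J$. Then $k\ge\lambda^2/(4w)$.*

*Proof.* The $j$th table is $t[A_j,B_j)$, where $A_j=(D_j-1)m$ and $B_j=(2D_j-1)m$. Admissibility gives
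$$m\le T_j\le\min(D_j,A_j),\qquad B_j+T_{j+1}=(4D_j-1)m\le A_{j+1}.\tag{3}$$
Choose the letters of $t$ independently and uniformly. Write $h_i=h(t[i,\infty])$ and $h_{[i,i')}=(h_i,\dots,h_{i'-1})$. The process $(t(i),h_i)_i$ is stationary. Let $H$ and $I$ denote Shannon entropy and mutual information.

**Step 1: The tables share the capacity of the oracle.** Put $\Phi(T,B)=H(h_{[0,T)}\mid t[0,B))$ and
$$I_j=I\big(h_{[0,T_j)};\,t[A_j,B_j)\ \big|\ t[0,A_j)\big)=\Phi(T_j,A_j)-\Phi(T_j,B_j).$$
Split $[0,T_{j+1})$ into intervals $[cT_j,(c+1)T_j)$. By (3), each corresponding interval $[cT_j,cT_j+B_j)$ lies in $[0,A_{j+1})$. Entropy is subadditive and does not decrease when conditions are dropped. With stationarity, this gives
$$\Phi(T_{j+1},A_{j+1})\le\frac{T_{j+1}}{T_j}\,\Phi(T_j,B_j).$$
Hence $I_j/T_j\le\Phi(T_j,A_j)/T_j-\Phi(T_{j+1},A_{j+1})/T_{j+1}$. The sum telescopes, so
$$\sum_{j<J}I_j/T_j\le k.\tag{4}$$

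**Step 2: Revealing the pointer backward.** The *index bits* for table $j$ are the lowest $\log D_j$ bits of $x_1$. For $0\le v\le m$, let $Z_j^v$ list, in order, the table entries whose index agrees with $x_1$ on all index bits that occur in steps $v,\dots,m-1$. Let $N_j^v$ be the length of this list.

Then $Z_j^0=y_j$, the list $Z_j^m$ is the whole table, and $Z_j^v$ is a function of $t[v,B_j)$. Bits $0,\dots,v-1$ of $x_1$ occur before step $v$, so
$$N_j^v\ge\min(2^v,D_j)\ge\min(2^v,m).\tag{5}$$
Put
$$V_j^v=\big(t[v,A_j),\,h_{[v,T_j)}\big),\qquad \varepsilon_j^v=H(Z_j^v\mid V_j^v)/N_j^v.$$
By (3), $V_j^0$ contains the view at step $T_j-1$. Hence $\varepsilon_j^0=0$. The table has entropy $\lambda D_j$ and is independent of $t[0,A_j)$, so
$$\varepsilon_j^m\ge H(Z_j^m\mid V_j^0)/D_j=\lambda-I_j/D_j\ge\lambda-I_j/T_j.\tag{6}$$

Let $v<m$. The list $Z_j^{v+1}$ splits into $N_j^{v+1}/N_j^v$ sublists, and $t(v)$ selects one of them uniformly as $Z_j^v$. Because the oracle sees only suffixes, $(Z_j^{v+1},V_j^{v+1})$ is a function of $t[v+1,\infty]$. It is therefore independent of $t(v)$. Subadditivity over the sublists gives
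$$\varepsilon_j^{v+1}\le\frac{H(Z_j^v\mid t(v),V_j^{v+1})}{N_j^v}=\varepsilon_j^v+\frac{\iota_j^v}{N_j^v},\tag{7}$$
where $\iota_j^v=I(Z_j^v;h_v\mid t(v),V_j^{v+1})$.

**Step 3: Summing over the tables.** The pair $(t(v),V_{j+1}^{v+1})$ determines both $V_j^{v+1}$ and $Z_j^v$, since $B_j\le A_{j+1}$. Thus
$$\iota_j^v\le H(h_v\mid t(v),V_j^{v+1})-H(h_v\mid t(v),V_{j+1}^{v+1}),$$
and so $\sum_{j<J}\iota_j^v\le k$ for each $v$. Combining this with (4)–(7), we obtain
$$J\lambda\le\sum_{j<J}\frac{I_j}{T_j}+\sum_{v<m}\frac{k}{\min(2^v,m)}\le k+3k.$$
Since $J=\lambda/w$, the claim follows. ∎

### B. Encoding in HyperLTL

*1) The system.* The system $\mathcal T_{m,w}$ has two disjoint components.

The *free component* is the complete graph, with loops, on two initial states labeled $\emptyset$ and $\{a\}$.

The *register component* has states $(v,z_0,\dots,z_m)\in\mathbb Z_m\times\{0,1\}^{m+1}$. The successors of such a state are $(v+1,z,z_0,\dots,z_{m-1})$ for $z\in\{0,1\}$. A state is initial if $v=0$ and $z_1=\dots=z_m=0$. It carries $a$ if $z_0=1$, $\mathit{old}$ if $z_m=1$, $\mathit{first}$ if $v=0$, and $\mathit{tick}$ if $w$ divides $v$.

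On a register trace, $a$ is arbitrary. The proposition $\mathit{old}$ is false in the first frame and afterward repeats $a$ with a delay of $m$ steps. A formula can demand a register trace by requiring $\mathit{first}$ at step $0$. The system has $m2^{m+1}+2$ states.

*2) The formula.* A *register* $R$ is a tuple of $b$ register traces. In each frame, $a$ encodes a $\lambda$-bit number $R$, and $\mathit{old}$ encodes its previous value $R^-$, initially $0$.

**Lemma 3.** *For every $b$ there is a $\forall^b\exists^*$ formula $\varphi_b$ of size $O(b)$ with safety matrix such that, for every admissible $(m,w)$:*

1. *$\mathcal T_{m,w}\models\varphi_b$, and*
2. *in every witness, a designated register $Y$ has value $y_j$ in frame $2^{jw}$, for all $j<J$.*

*Here the $y_j$ refer to the word formed by the values of $a$ on the universal traces.*

*Proof.* Let $X$ be the number carried by the universal traces in the current frame. We quantify existentially over registers $C,P,Y$ and require in every frame:

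- **(R1)** $C=C^-+1\bmod2^\lambda$.
- **(R2)** $P=X$ if $C^-=0$, and $P=P^-$ otherwise.
- **(R3)** $Y=Y^-$, unless $C=2^e$ for some multiple $e$ of $w$.
- **(R4)** $Y=X$ if $C=2^e+(P\bmod2^e)$ for some $e<\lambda$ with $w\mid e+1$.

Conditions (R1) and (R2) fix $C$ and $P$, and $P$ is constant while $C$ runs from $1$ to $2^\lambda-1$. Split each such run into the epochs $2^{jw}\le C<2^{(j+1)w}$. Condition (R3) lets $Y$ change exactly at the start of an epoch. Condition (R4) applies in exactly one frame per epoch. So the conditions are satisfiable for every input. During the first run, $C$ is the frame number and $P=x_1$, so they force $Y=y_j$ throughout epoch $j$.

It remains to express the conditions in size $O(b)$. Read the bits of $X,C,C^-,P,P^-,Y,Y^-$ in parallel, in the order $e=0,\dots,\lambda-1$, together with $\mathit{tick}$. Since $w\mid m$, position $e$ carries a tick exactly if $w\mid e$. Also, $w\mid e+1$ holds exactly if $e$ is the last position or the next position carries a tick. Therefore one deterministic finite automaton, independent of $b,m,w$, checks (R1)–(R4). We may assume that its number of states is a power of two.

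For each $\tau<b$, we add a constant number of existential traces. At offset $v$ of a frame, their values of $a$ encode the state $q_\tau$ of this automaton before position $\tau m+v$. The state $q'_\tau$ after that position is a Boolean function of constantly many atoms. Write $\mathit{last}$ for $\mathsf X\,\mathit{first}$, evaluated on a fixed register trace. For all automaton states $q$, we require globally
$$\begin{aligned}
\mathit{first}&\to q_0\text{ is initial},\\
\neg\mathit{last}\wedge q'_\tau=q&\to\mathsf X(q_\tau=q)&&(\tau<b),\\
\mathit{first}\wedge q_{\tau+1}=q&\to(\neg\mathit{last})\ \mathsf W\ (\mathit{last}\wedge q'_\tau=q)&&(\tau<b-1),\\
\mathit{last}&\to q'_{b-1}\text{ is accepting}.
\end{aligned}$$
These safety formulas say that each frame carries an accepting run, and their total size is $O(b)$. ∎

### C. Correctness Proof

*Proof of the lower bound in Theorem 1.* Suppose that $k$ Borel prophecies are complete for $\mathcal T_{m,w},\varphi_b$. Let the $\forall$-player play truthfully within the free component. The prophecies then form a $k$-bit Borel oracle over $\{0,1\}^b$, and the $\exists$-player observes exactly the view. Frame $2^{jw}$ ends at step $T_j-1$. By Lemma 3, the view at that step determines $y_j$. Proposition 2 gives $k\ge(bm)^2/(4w)$.

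For $n\ge18$, let $m$ be the largest power of two with $m2^{m+1}+2\le n$. Then $m\ge2$ and $m=\Theta(\log n)$. Let $w$ be the least power of two with $w\ge\log(2m)$. This pair is admissible, and $w<2\log(2m)$. Choosing $b=\Theta(s)$ with $|\varphi_b|\le s$ gives
$$k\ge\frac{b^2m^2}{8\log(2m)}=\Omega\!\left(\frac{s^2\log^2n}{\log\log n}\right).$$

For $n<18$, take $m=w=2$ and keep only the free component. Replace each register trace by four free traces that encode its state, constrained by a safety formula of constant size. This enlarges the formula by a constant factor, and the same argument gives $\Omega(s^2)$. ∎

*Proof of Corollary 1.* The formula $\varphi_1$ has one universal variable and a constant number $l$ of existential ones. Pass to the $l$-fold product of $\mathcal T_{m,w}$, with separate propositions for each factor. One existential trace now represents all $l$ witnesses. The formula reads only the first factor of the universal trace, and the $\forall$-player keeps the other factors in a fixed free state. The lower bound is unchanged, and the logarithm of the system size grows by the constant factor $l$. ∎

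## IX. Discussion

### A. Scope of the Results

The lower bound uses neither regularity of the prophecies nor finite memory of the strategies. It rests on the fact that a prophecy depends only on the current suffix. More expressive Borel prophecies therefore cannot reduce the worst-case number by more than a constant factor.

The upper bound uses the matrix only through an NBA. Proposition 1 thus applies to every $\omega$-regular matrix.

### B. Future Work

We optimize the number of prophecies, not the size of their automata, and we do not obtain a faster model checking algorithm. The safety prophecies of [4] are numerous but have small nondeterministic automata. The tradeoff between number and size remains open. So does the constant inside the tower in Theorem 2.

## X. Conclusion

Strategy-based verification of $\forall^*\exists^*$ HyperLTL becomes complete with $O(s^2\log^2n/\log\log n)$ prophecies, and no asymptotically smaller number suffices. Each additional quantifier block adds one exponential.

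## Appendix A. Completeness for Longer Prefixes

We prove the upper bound in Theorem 2. Constants may depend on $d$.

**Automata.** There are $c=\lfloor d/2\rfloor$ existential blocks. Let $\Gamma_j$ be the set of valuations of the atoms of the matrix on $U_1,\dots,U_j$. Words over $\Gamma_j$ are implicitly projected to $\Gamma_i$ for $i<j$.

The usual quantifier elimination [18] yields an NBA for the subformula following $\exists E_j$. It uses products with $\mathcal T$ and at most $d-2$ complementations. Form its product $\mathcal N_j$ with the copies of $\mathcal T$ for $E_j$, as in Section VII-D. Its state set $Q_j$ satisfies
$$2\le|Q_j|\le\exp_{d-1}(O(s\log n)).$$
The non-initial states in $Q_i$ record the system states for $E_i$. We may therefore take $\Gamma_j\times Q_1\times\dots\times Q_{j-1}$ as the alphabet of $\mathcal N_j$.

Choose $\lambda\ge s$ with $\prod_j|Q_j|\le2^\lambda$ and $\lambda\le\exp_{d-2}(O(s\log n))$. We use guided runs with $r=2$ and $L=2^\lambda$. For $t\in\Gamma_j^\omega$, define $\hat\rho_j$ inductively as the guided run of $\mathcal N_j$ on the word whose $x$th letter is
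$$\big(t(x),\hat\rho_1(x+1),\dots,\hat\rho_{j-1}(x+1)\big).$$
Suppose that $\mathcal T\models\varphi$ and that $t$ comes from traces of $\mathcal T$. By induction on $j$, the automaton $\mathcal N_j$ accepts its input, so $\hat\rho_j$ is accepting and the subformula following $\exists E_j$ holds. It thus suffices to let player $j$ determine $\hat\rho_j(x+1)$ at step $x$.

**Late steps.** Let $i\le j$ and $\bar q\in Q_1\times\dots\times Q_{i-1}$. Let $z_i^{\bar q}(t)$ be the input that $\mathcal N_i$ receives when $\mathcal N_1,\dots,\mathcal N_{i-1}$ start in $\bar q$ and follow their greedy rules. Let $g_j(t)$ list the rankings of $\mathcal N_i$ on $z_i^{\bar q}(t)$ for all such $i$ and $\bar q$. This map is MSO-definable. Its values can be written with
$$\sum_{i\le j}|Q_1|\cdots|Q_i|\,(\lambda+1)\le2L(\lambda+1)$$
bits.

Given $\sigma$ and $g_j(t)$, we can compute the greedy successors $\bar q'$ of $\bar q$ on $\sigma t$, one component after another. Component $e$ needs only the letter $(\sigma,q'_1,\dots,q'_{e-1})$ and the ranking on $z_e^{(q'_1,\dots,q'_{e-1})}(t)$, which $g_j(t)$ contains. Moreover,
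$$z_i^{\bar q}(\sigma t)=(\sigma,\bar q')\,z_i^{\bar q'}(t).$$
By Lemma 1, $g_j$ is therefore backward deterministic. Lemma 2 transmits it with $O(\lambda)$ prophecies of level $j$. From step $L$ on, all guided runs are greedy, so the same computation lets player $j$ extend $\hat\rho_1,\dots,\hat\rho_j$.

**Early steps.** At level $j$, we also announce the waypoints $\hat\rho_j(2^e)$ for $e\le\lambda$ and the letters $t(2^e)$ for $e<\lambda$. These are MSO-definable functions of $t$ and take $O(\lambda^2)$ bits. At step $0$, player $j$ learns the waypoints of $\hat\rho_1,\dots,\hat\rho_j$. Before step $2^e$, the player knows $t[2^e,2^{e+1})$. The player can then compute the corresponding segments of $\hat\rho_1,\dots,\hat\rho_j$, in this order.

In total, we use $O(c\lambda^2)\le\exp_{d-2}(O(s\log n))$ prophecies. ∎

## Appendix B. Lower Bounds for Longer Prefixes

We prove the lower bound in Theorem 2 by simulating very long frames. Take $\mathcal T_{m,w}$ as in Section VIII-C, with the same encoding of register traces if $n<18$.

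Through the proposition $a$, trace quantifiers range over all bit sequences. They can also range over positions, encoded as sequences with a single $1$. First-order conditions need no trace quantifiers [17]. We write $\Sigma_i$ and $\Pi_i$ for formulas that have a prenex form with $i$ blocks, starting with $\exists$ and $\forall$, respectively.

Put $M_0=m2^{bm}$ and $M_{i+1}=M_i2^{M_i}$. An *$i$-block* is an interval $[uM_i,(u+1)M_i)$. For each $i\le d-3$, we construct two formulas of size $O(b)$:

- a satisfiable $\Pi_i$ constraint on auxiliary traces, which forces a sequence $\mu_i$ to mark the starts of the $i$-blocks;
- a $\Sigma_{i+1}$ formula $\mathit{Eq}_i(x,y)$ which, under this constraint, expresses $x\equiv y\pmod{M_i}$.

**Base case.** Take a register $C$ satisfying (R1), enforced with auxiliary traces as in Lemma 3. Let $\mu_0$ mark the starts of the frames with $C^-=0$. The formula $\mathit{Eq}_0(x,y)$ asserts that there are $b+1$ register traces such that:

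- all satisfy $a\leftrightarrow\mathit{old}$ from the second frame on;
- the first $b$ encode the value of $C$ in the frames of both $x$ and $y$;
- the last carries $a$ exactly once per frame, including at $x$ and $y$.

This says that $x$ and $y$ have the same counter value and the same offset in their frames.

**Induction step.** Add a sequence $\kappa$ that is zero on the first $i$-block. For all $x$, and all $y$ in the next $i$-block with $\mathit{Eq}_i(x,y)$, require that $\kappa(y)\ne\kappa(x)$ exactly if $\kappa$ is $1$ at all earlier positions in the block of $x$. This constraint is $\Pi_{i+1}$, since $\mathit{Eq}_i$ occurs only as a premise. It makes $\kappa$ count the $i$-blocks modulo $2^{M_i}$. Let $\mu_{i+1}$ mark the starts of the $i$-blocks on which $\kappa$ is zero.

The formula $\mathit{Eq}_{i+1}(x,y)$ has two conjuncts. The first is $\mathit{Eq}_i(x,y)$. The second says that $\kappa(x')=\kappa(y')$ whenever $x',y'$ lie in the $i$-blocks of $x,y$, respectively, and $\mathit{Eq}_i(x',y')$ holds. They are $\Sigma_{i+1}$ and $\Pi_{i+1}$, so their conjunction is $\Sigma_{i+2}$.

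**The formula.** Let $M=M_{d-3}$. It is a power of two, so $(M,M)$ is admissible. We simulate the formula $\varphi_1$ of Lemma 3 on $\mathcal T_{M,M}$. Replace $\mathit{first}$ and $\mathit{tick}$ by $\mu_{d-3}$. Replace each register trace by two bit sequences $a$ and $\mathit{old}$. Require that $\mathit{old}$ is zero on the first $(d-3)$-block. Also require $\mathit{old}(y)=a(x)$ whenever $y$ lies in the $(d-3)$-block after that of $x$ and $\mathit{Eq}_{d-3}(x,y)$ holds. These constraints are $\Pi_{d-2}$.

Quantify all auxiliary traces in the existential block of $\varphi_1$. The resulting formula has $d$ blocks and size $O(b)$. It holds in $\mathcal T_{m,w}$ by Lemma 3.

Suppose that $k$ prophecies are complete for it, and let the $\forall$-player produce the first trace truthfully in the free component. Winning strategies yield Skolem functions, so the traces of the first $\exists$-player satisfy all the constraints. This player sees only the first trace and the prophecies of level $1$. Hence Proposition 2 applies with one-bit letters and the pair $(M,M)$. Taking $b=\Theta(s)$, we get
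$$k\ge M/4\ge\exp_{d-2}(bm)/4\ge\exp_{d-2}\big(\Omega(s\log n)\big).\qquad∎$$
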